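\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dims}{\dim_{\mathrm s}}
\DeclareMathOperator{\sel}{sel}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}

\title{The hidden dimension of \(K_{t,t}\)-free posets of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hidden dimension of a poset is the largest dimension of a partial order
contained in it. Witkowski asked how large it can be for a poset of small
dimension whose comparability graph has no \(K_{t,t}\). We prove that, for
fixed \(d\geq4\) and \(t\geq2\), the maximum over such posets with \(n\)
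elements and dimension at most \(d\) is
\((\log n)^{\lfloor d/2\rfloor-1+o(1)}\). In dimension three the maximum is
\(\Theta(t)\), which solves one of his problems. In dimension four we obtain
the upper bound \(O(t\log n)\), which solves another up to a factor
\(\log\log n\). The upper bounds hold for posets of every height. The proof
reverses the deleted comparabilities in groups determined by vertex degrees,
and controls each group by a weighted edge bound for dominance graphs.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
order dimension; hidden dimension; dominance graphs; Zarankiewicz problem.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 06A07; Secondary 05C35.

\section{Introduction}\label{sec:introduction}

A poset \(Q\) is a \emph{weakening} of a finite poset \(P\) if the two have
the same ground set and \(x\leq_Qy\) implies \(x\leq_Py\). The
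\emph{hidden dimension} of \(P\) is
\[
  \dims P=\max\{\dim Q:Q\text{ is a weakening of }P\}.
\]
It can be much larger than \(\dim P\). The height-two poset with
comparability graph \(K_{n,n}\) has dimension two, and one of its weakenings
is the standard example of dimension \(n\).

Call \(P\) \emph{\(K_{t,t}\)-free} if its comparability graph has no subgraph
isomorphic to \(K_{t,t}\). For \(t\geq2\), let \(h_d(n,t)\) be the largest
hidden dimension of a \(K_{t,t}\)-free poset with at most \(n\) elements and
dimension at most \(d\).

In~\cite{Witkowski}, Witkowski studied this quantity for posets of height
two, following questions of Wiechert and Joret and of \L{}uczak. He proved
that in dimension three the hidden dimension is at most some function
\(c(t)\), and that it is unbounded in dimension four. Combining a counting
lemma with a construction of Chazelle~\cite{Chazelle}, he obtained
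\begin{equation}\label{eq:lower}
  h_d(n,2)=\Omega_d\Bigl(\bigl(\log n/\log\log n\bigr)^{\lfloor d/2\rfloor-1}\Bigr)
  \qquad(d\geq4),
\end{equation}
with examples of height two \cite[Remark~4.2]{Witkowski}. His upper bounds
for height two are \(O((\log n)^d)\) for fixed \(t\), and
\(O((\log n)^{d-2})\) for \(t=2\) and \(d\geq4\)
\cite[Remark~5.2]{Witkowski}. Thus the exponent of the logarithm was not
known for any \(d\geq4\). His Problem~1 asks for the growth rate when \(d=4\)
and \(t=2\), where the bounds were \(\Omega(\log n/\log\log n)\) and
\(O((\log n)^2)\). His Problem~3 asks whether \(c(t)\) is polynomial, or even
linear, in \(t\).

These upper bounds for \(d\geq4\) are obtained in two steps. First, results
of Tomon and Zakharov~\cite{TomonZakharov} and of Scott and
Wood~\cite{ScottWood} bound the number of comparabilities; see
\cite{Basit,ChanHarPeled,Chalermsook} for related estimates. Second, a
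theorem of Adiga, Chandran, and Mathew~\cite{Adiga} gives dimension
\(O(k\log n)\) when the comparability graph is \(k\)-degenerate. The second
step costs a factor \(\log n\). Even the best conceivable edge bound would
therefore give only the exponent \(\lfloor d/2\rfloor\) by this route.

We show that the exponent in \eqref{eq:lower} is the correct one.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}\quad
\textit{For fixed \(d\geq4\) and \(t\geq2\), as \(n\to\infty\),}
\[
  h_d(n,t)=(\log n)^{\lfloor d/2\rfloor-1+o(1)}.
\]
\textit{The same is true if only posets of height two are allowed.}

\medskip
In dimensions three and four we have more precise estimates.

\medskip
\noindent\textbf{Theorem~\ref{thm:small}.}\quad
\textit{There is an absolute constant \(C\) such that, for \(t\geq2\) and
\(n\geq2t\),}
\[
  t\leq h_3(n,t)\leq Ct
  \qquad\text{\textit{and}}\qquad
  h_4(n,t)\leq Ct\log n.
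\]

The first assertion solves Problem~3. The second determines the answer to
Problem~1 up to a factor \(\log\log n\); we do not close this last gap.

To reverse a deleted comparability \(a<b\), we look for a list of elements in
which \(b\) is the first one above \(a\). Section~\ref{sec:selecting} bounds
the number of lists required. Roughly, a neighbor of degree \(2^w\)
contributes \(w\) to this number, instead of \(\log n\).
Section~\ref{sec:small} treats dimensions three and four directly.
Section~\ref{sec:counting} proves an edge bound that improves by a factor
\(w^{\lfloor d/2\rfloor-1}\) when only neighbors of degree at least about
\(2^w\) are counted. For \(d\geq4\) this gain pays for the contribution
\(w\). The results are combined in Section~\ref{sec:main-results}.

\section{Preliminaries}\label{sec:preliminaries}

All posets and graphs are finite, and logarithms have base two. We write
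\([d]=\{1,\ldots,d\}\). A \emph{realizer} of \(P\) is a nonempty family of
linear extensions such that, whenever \(a\nleq_Pb\), some member places \(b\)
before \(a\). The \emph{dimension} \(\dim P\) is the least size of a
realizer~\cite{DushnikMiller}.

The two parts of a bipartite graph \(G\) are denoted by \(A=A(G)\) and
\(B=B(G)\). Their elements are called \emph{points} and \emph{ranges},
respectively. We call \(G\) a \emph{\(d\)-dominance graph} if there are
injective maps \(p_1,\ldots,p_d\colon V(G)\to\mathbb Z\), its
\emph{coordinates}, such that for \(a\in A\) and \(b\in B\),
\begin{equation}\label{eq:dominance}
  ab\in E(G)
  \quad\Longleftrightarrow\quad
  p_j(a)<p_j(b)\ \text{ for every }j\in[d].
\end{equation}
This property passes to induced subgraphs. It is also preserved when the two
parts are interchanged, since we can negate the coordinates. Repeating a
coordinate shows that a \(d\)-dominance graph is a \((d+1)\)-dominance graph.
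If \(|V(G)|\leq2^M\), we may assume that all coordinates take values in
\(\{0,\ldots,2^M-1\}\).

For a poset \(P\), let \(G_P\) have a point \(x'\) and a range \(x''\) for
each \(x\in P\), with \(x'y''\) an edge if and only if \(x\leq_Py\).

\begin{lemma}\label{lem:graph}
If \(P\) is \(K_{t,t}\)-free and \(\dim P\leq d\), then \(G_P\) is a
\(K_{t+1,t+1}\)-free \(d\)-dominance graph.
\end{lemma}

\begin{proof}
Take a realizer with \(d\) members, allowing repetitions. If \(x\) has
position \(i\) in the \(j\)th member, put \(p_j(x')=2i\) and
\(p_j(x'')=2i+1\). Then \eqref{eq:dominance} holds. A copy of
\(K_{t+1,t+1}\) would give two \((t+1)\)-element sets \(X,Y\subseteq P\) with
\(x\leq_Py\) for all \(x\in X\) and \(y\in Y\). By antisymmetry,
\(|X\cap Y|\leq1\), so the comparability graph would contain \(K_{t,t}\).
\end{proof}

A \emph{list} is a sequence of distinct vertices from one part of \(G\). It
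\emph{selects} the edge \(uv\) if it contains one end, say \(v\), and no
neighbor of \(u\) occurs in it before \(v\). Let \(\sel(G)\) be the least
number of lists that together select every edge.

\begin{lemma}\label{lem:lists}
For every poset \(P\), we have \(\dims P\leq\dim P+\sel(G_P)\).
\end{lemma}

\begin{proof}
Let \(Q\) be a weakening of \(P\), and let \(b_1'',\ldots,b_r''\) be a list
of ranges. The sets
\[
  D_i=\{x:x\leq_Qb_h\text{ for some }h\leq i\}
  \qquad(1\leq i\leq r)
\]
form a chain of down-sets of \(Q\). Hence some linear extension \(L\) of
\(Q\) has all of them as initial segments. Suppose that the list selects
\(a'b_i''\) and that \(a\nleq_Qb_i\). For \(h<i\) we have \(a\nleq_Pb_h\).
Thus \(a\notin D_i\), and \(L\) places \(b_i\) before \(a\). A list of points
gives a linear extension with the same property by the dual construction.

Add these \(\sel(G_P)\) linear extensions to a smallest realizer of \(P\),
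whose members also extend \(Q\). Let \(a\nleq_Qb\). If \(a\nleq_Pb\), a
member of the realizer places \(b\) before \(a\). Otherwise \(a'b''\) is an
edge of \(G_P\), and one of the added extensions does so.
\end{proof}

\section{Selecting edges according to degrees}\label{sec:selecting}

The following lemma holds for all bipartite graphs. The use of random sets to
isolate one neighbor goes back to F\"uredi and Kahn~\cite{FurediKahn}, and it
was combined with a degeneracy ordering in~\cite{Adiga}. Here we use a
separate ordering for each interval of degrees.

\begin{lemma}\label{lem:degrees}
Let \(G\) be a bipartite graph. Let \(1=\Delta_0<\Delta_1<\cdots<\Delta_q\)
be real numbers with \(\Delta_q>|V(G)|\), and let \(k_0,\ldots,k_{q-1}\) be
positive integers. Suppose that every nonempty induced subgraph \(G'\) has a
vertex which, for every \(0\leq i<q\), has at most \(k_i\) neighbors in
\(G'\) whose degree in \(G'\) is at least \(\Delta_i\). Then
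\[
  \sel(G)\leq4\sum_{i=0}^{q-1}k_i\lceil\log\Delta_{i+1}\rceil.
\]
\end{lemma}

\begin{proof}
Removing such vertices one at a time gives an enumeration \(v_1,\ldots,v_n\)
in which \(v_h\) has the stated property in \(G_h=G[\{v_h,\ldots,v_n\}]\).
Direct each edge toward its later end. An edge from \(v_h\) to \(u\) has
\emph{type} \(i\) if
\[
  \Delta_i\leq\deg_{G_h}(u)<\Delta_{i+1}.
\]
Every edge has exactly one type. Fix \(i\) and one part of \(G\), and put
\(s=\lceil\log\Delta_{i+1}\rceil\). It suffices to select the edges of type
\(i\) directed into this part by \(2k_is\) lists.

Let \(U\) be the set of heads of these edges. Each \(u\in U\) is the head of
fewer than \(2^s\) of them, because they all lie in \(G_h\) when \(v_h\) is
their earliest tail. Let \(\tau(u)\) be the largest \(h\) such that
\(u\in V(G_h)\) and \(\deg_{G_h}(u)\geq\Delta_i\). Order \(U\) by decreasing
\(\tau\), breaking ties arbitrarily.

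Consider an edge of type \(i\) from \(v_h\) to \(u\in U\). If a neighbor
\(u'\in U\) of \(v_h\) precedes \(u\), then \(\tau(u')\geq\tau(u)\geq h\).
Hence \(u'\) belongs to \(G_h\) and has degree at least \(\Delta_i\) there.
So at most \(k_i\) neighbors of \(v_h\) in \(U\) precede \(u\).

Going through \(U\) in order, we choose sets \(C(u)\subseteq[2k_is]\) of size
at most \(s\) with the following property. For each edge \(vu\) of type \(i\)
with head \(u\), some element of \(C(u)\) lies in no set \(C(u')\) for which
\(u'\in U\) is a neighbor of \(v\) preceding \(u\). For a given edge, at most
half of \([2k_is]\) is excluded. Thus \(s\) independent uniform elements fail
for this edge with probability at most \(2^{-s}\). There are fewer than
\(2^s\) edges to consider, so a suitable \(C(u)\) exists.

For \(c\in[2k_is]\), list the vertices \(u\) with \(c\in C(u)\) in the order
of \(U\). These lists select all the required edges.
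\end{proof}

\section{Dimensions three and four}\label{sec:small}

Let \(G\) be a \(3\)-dominance graph and let \(X\subseteq A\). For distinct
\(x,y\in X\), put
\[
  [x,y]_X=\bigl\{z\in X:p_j(z)\leq\max\{p_j(x),p_j(y)\}
  \text{ for }j=1,2,3\bigr\}.
\]
Every common neighbor of \(x\) and \(y\) is adjacent to all of \([x,y]_X\).
The pair \(\{x,y\}\) is \emph{\(k\)-close in \(X\)} if \(|[x,y]_X|\leq k\).
For \(X\subseteq B\), we make the same definition after interchanging the
parts.

The case \(k=2\) of the next lemma is the edge count implied by Schnyder's
theorem~\cite{Schnyder}. The general case follows by the sampling method of
Clarkson and Shor~\cite{ClarksonShor}.

\begin{lemma}\label{lem:close}
At most \(3|X|\) pairs are \(2\)-close in \(X\). For every integer
\(k\geq2\), at most \(9k|X|\) pairs are \(k\)-close in \(X\).
\end{lemma}

\begin{proof}
One element of each \(2\)-close pair is the larger one in at least two
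coordinates. Charge the pair to this element and to two such coordinates.
Suppose that \(\{x,y\}\) and \(\{x,z\}\) are both charged to \(x\) and to,
say, the coordinates \(1,2\). We may assume \(p_3(z)<p_3(y)\). Then
\(z\in[x,y]_X\), a contradiction. This proves the first assertion.

Now retain each element of \(X\) independently with probability \(1/k\). A
\(k\)-close pair is retained and is \(2\)-close in the sample with
probability at least \(k^{-2}(1-1/k)^{k-2}\geq1/(ek^2)\). The expected number
of \(2\)-close pairs is at most \(3|X|/k\), and \(3e<9\).
\end{proof}

A linear edge bound in dimension three is
known~\cite{ChanHarPeled,Chalermsook}. We include a short proof.

\begin{lemma}\label{lem:linear}
Every \(K_{t,t}\)-free \(3\)-dominance graph \(G\) has at most \(40t|V(G)|\)
edges.
\end{lemma}

\begin{proof}
Say that a point \(z\) is \emph{below} a point \(x\) if \(p_j(z)<p_j(x)\) for
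every \(j\). Let \(X\) be the set of points with fewer than \(t\) points
below them. Each other point has degree less than \(t\). Put
\(X_b=X\cap N(b)\) for \(b\in B\).

Sample each element of \(X\) independently with probability
\(\lambda=1/(20t)\). Let \(S\) consist of the sampled points with no sampled
point below them. Each \(x\in X\) lies in \(S\) with probability at least
\(\lambda(1-\lambda t)\). Call a pair \emph{tight} if it is \(2\)-close in
\(S\).

\medskip
\noindent\textbf{Claim.}
For each \(b\in B\), there are at least \(|S\cap X_b|-1\) tight pairs in
\(X_b\).

\smallskip
We show that these pairs connect \(S\cap X_b\). Given a partition of this set
into two nonempty classes, choose \(x,y\) in different classes with
\(|[x,y]_S|\) minimum. Suppose that \([x,y]_S\) contains a third point \(z\).
Then \(z\in X_b\), and we may assume that \(z\) is in the class of \(x\).
Since \(x\) is not below \(y\), we have \(p_j(y)<p_j(x)\) for some \(j\), and
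then also \(p_j(z)<p_j(x)\). Thus
\([z,y]_S\subseteq[x,y]_S\setminus\{x\}\), contrary to minimality. This
proves the claim.

\smallskip
For \(x,y\in X_b\), we have \([x,y]_{X_b}=[x,y]_X\). By
Lemma~\ref{lem:close}, at most \(9t|X_b|\) pairs in \(X_b\) are \(t\)-close
in \(X\). The expected number of tight pairs in \(X_b\) that are not
\(t\)-close in \(X\) is therefore at least
\[
  \lambda(1-\lambda t)|X_b|-1-9\lambda^2t|X_b|=\tfrac12\lambda|X_b|-1.
\]
A pair that is not \(t\)-close in \(X\) has fewer than \(t\) common
neighbors, and the expected number of tight pairs is at most
\(3\lambda|A|\). Summing over \(b\) gives
\(\sum_b|X_b|\leq6t|A|+40t|B|\). Hence \(|E(G)|\leq7t|A|+40t|B|\).
\end{proof}

We next color the vertices so that the later neighbors of each vertex, in a
suitable ordering, have different colors. Colorings of this kind were used to
bound boxicity by Esperet and Wiechert~\cite{EsperetWiechert}.

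\begin{proposition}\label{prop:three}
The edges of a \(K_{t,t}\)-free \(3\)-dominance graph can be selected by
\(12000t\) lists of points together with \(12000t\) lists of ranges.
\end{proposition}

\begin{proof}
Put \(k=320t\). Consider a nonempty induced subgraph, and let \(X\) be its
larger part. By Lemma~\ref{lem:linear}, it has at most \(k|X|/4\) edges, so
fewer than \(|X|/4\) vertices of \(X\) have degree greater than \(k\). By
Lemma~\ref{lem:close}, fewer than \(|X|/2\) vertices belong to more than
\(36k\) pairs that are \(k\)-close in \(X\). Some vertex of \(X\) has neither
defect.

Removing such vertices successively gives an enumeration \(v_1,\ldots,v_n\).
Let \(X_i\) consist of the vertices \(v_j\), \(j\geq i\), in the same part as
\(v_i\). Color \(v_n,\ldots,v_1\) greedily with \(36k+1\leq12000t\) colors so
that \(v_i\) and \(v_j\) have different colors whenever \(\{v_i,v_j\}\) is
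\(k\)-close in \(X_i\).

Suppose that \(h<i<j\) and that \(v_i,v_j\) are neighbors of \(v_h\). Every
member of \([v_i,v_j]_{X_i}\) is a later neighbor of \(v_h\), and there are
at most \(k\) such neighbors. Thus \(v_i\) and \(v_j\) have different colors.

For each part and each color, list the corresponding vertices by decreasing
index. If \(v_hv_i\) is an edge with \(h<i\), every other neighbor of \(v_h\)
with the color of \(v_i\) has index less than \(h\). Hence the list
containing \(v_i\) selects \(v_hv_i\).
\end{proof}

\begin{proposition}\label{prop:four}
If \(G\) is a \(K_{t,t}\)-free \(4\)-dominance graph with at most \(2^M\)
vertices, then \(\sel(G)\leq24000tM\).
\end{proposition}

\begin{proof}
For \(1\leq\ell\leq M\), divide \(\{0,\ldots,2^M-1\}\) into consecutive
intervals of size \(2^\ell\). For such an interval \(I\), let \(G_I\) be
induced by the points whose fourth coordinate lies in the lower half of \(I\)
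and the ranges whose fourth coordinate lies in the upper half. Every edge
belongs to some \(G_I\), and each \(G_I\) is a \(3\)-dominance graph. Take
the lists of Proposition~\ref{prop:three} for each \(G_I\).

Fix \(\ell\). For each \(c\leq12000t\), concatenate the \(c\)th lists of
ranges in increasing order of \(I\), and the \(c\)th lists of points in
decreasing order of \(I\). A point of \(G_I\) has no neighbor in an earlier
interval, and a range of \(G_I\) has no neighbor in a later one. Thus the
concatenated lists still select the edges of every \(G_I\).
\end{proof}

\section{A weighted edge bound}\label{sec:counting}

Throughout this section, \(\kappa=\lfloor d/2\rfloor-1\).

\begin{proposition}\label{prop:edges}
Let \(d\geq2\), \(t\geq2\), and \(\varepsilon>0\). For every sufficiently
large integer \(M\) and every real \(w\) with \(0<w\leq M\), each
\(K_{t,t}\)-free \(d\)-dominance graph \(G\) with at most \(2^M\) vertices
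satisfies
\[
  |E(G)|\leq M^\varepsilon(M/w)^\kappa\bigl(|A|+2^w|B|\bigr).
\]
\end{proposition}

We use induction on \(d\). The cases \(d=2,3\) follow from
Lemma~\ref{lem:linear}. For the rest of the section, let \(d\geq4\) and
assume the proposition for \(d-2\). Fix \(G\), with coordinates in
\(\{0,\ldots,2^M-1\}\). All graphs below are subgraphs of \(G\).

\subsection{Densities, scales, and inversions}

Define
\[
\begin{aligned}
  c_1&=2, & c_m&=c_{m-1}+4m+1, & \delta&=\varepsilon/(c_d+3),
  & r&=\lceil1/\delta\rceil+1,\\
  L_1&=2r+3, & L_m&=3L_{m-1}+3. &&&&
\end{aligned}
\]
These numbers do not depend on \(M\) or \(w\). Put
\[
  K=\lceil M^\delta\rceil,\qquad
  \beta=2^w,\qquad
  \gamma=2^{w/2},\qquad
  u=\lceil w/4\rceil,\qquad
  D=K(2M/w)^{\kappa-1}.
\]
By taking \(M\) large, we may assume that \(K\) exceeds any constant
depending only on \(d,t,\varepsilon\).

For \(\alpha\in\{\beta,\gamma\}\), give each point weight \(1\) and each
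range weight \(\alpha\). We write \(\wt_\alpha\) for the total weight of a
vertex set or graph. The \emph{density} of a nonempty graph \(H\) is
\[
  \rho_\alpha(H)=|E(H)|/\wt_\alpha(H).
\]
A set of edges is regarded as a graph without isolated vertices. Suppose that
a nonempty set \(E'\) of edges is partitioned into classes and that each
vertex \(v\) meets \(\mu(v)\) classes. Then some class \(F\) satisfies
\begin{equation}\label{eq:partition}
  \rho_\alpha(F)\geq\frac{|E'|}{\sum_v\mu(v)\wt_\alpha(v)}.
\end{equation}

Coordinate \(j\) is \emph{redundant} on \(H\) if \(p_j(a)<p_j(b)\) for all
\(a\in A(H)\) and \(b\in B(H)\). If two coordinates are redundant on \(H\),
then \(G[V(H)]\) is a \((d-2)\)-dominance graph. The induction hypothesis,
with \(\delta\) and \(w/2\) in place of \(\varepsilon\) and \(w\), gives
\begin{equation}\label{eq:induction}
  \rho_\gamma(H)\leq D
  \quad\text{whenever two coordinates are redundant on }H.
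\end{equation}

The \emph{\(j\)-length} of an edge \(e=ab\) is \(p_j(b)-p_j(a)\). Its
\emph{\(j\)-scale} is
\[
  s_j(e)=\bigl\lfloor\log\bigl(p_j(b)-p_j(a)\bigr)\bigr\rfloor
  \in\{0,\ldots,M-1\}.
\]
We say that \(H\) has \emph{width \(W\) on \(J\subseteq[d]\)} if, for each
\(j\in J\), there is an integer \(\sigma_j\geq0\) such that
\(\sigma_j\leq s_j(e)<\sigma_j+W\) for all \(e\in E(H)\).

A \emph{\(J\)-inversion} is a walk from a point \(a\) to a range \(b\) such
that \(p_j(b)<p_j(a)\) for every \(j\in J\). We will find a \([d]\)-inversion
in every sufficiently dense graph. The neighbors of its two ends will then
form a complete bipartite graph.

\subsection{Making coordinates redundant}

\begin{lemma}\label{lem:threshold}
Suppose that \(H\) has an edge and has width \(u\) on \(I\), where
\(|I|\leq2\). Then \(H\) has a subgraph \(F\) on which every coordinate in
\(I\) is redundant and for which \(\rho_\gamma(F)\geq\rho_\beta(H)/4\).
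\end{lemma}

\begin{proof}
For an edge \(ab\) and \(j\in I\), let \(\theta_j\) be the least multiple of
\(2^{\sigma_j}\) greater than \(p_j(a)\). Then
\[
  p_j(a)<\theta_j\leq p_j(b)<\theta_j+2^{\sigma_j+u}.
\]
Partition the edges according to \((\theta_j)_{j\in I}\). The coordinates in
\(I\) are redundant on each class. Each point meets at most one class, and
each range meets at most \(2^{2u}\leq4\gamma\) classes. Since
\(\gamma^2=\beta\), the result follows from \eqref{eq:partition}.
\end{proof}

\begin{lemma}\label{lem:single}
Suppose that \(H\) has an edge but has no \(\{j\}\)-inversion of length at
most \(L_1\). Then \(H\) has a subgraph \(F\) on which \(j\) is redundant and
for which \(\rho_\gamma(F)\geq\rho_\gamma(H)/(44K)\).
\end{lemma}

\begin{proof}
Put \(\rho=\rho_\gamma(H)\) and \(N=|E(H)|\). Perform the following
operations while either is possible. Delete a vertex \(v\) of current degree
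less than \(\rho\wt_\gamma(v)/2\). Delete all edges of the least remaining
\(j\)-scale if there are fewer than \(N/(2M)\) of them. Each kind of
operation removes fewer than \(N/2\) edges in total. We therefore stop at a
nonempty graph \(H'\). Every vertex \(v\) of \(H'\) has degree at least
\(\rho\wt_\gamma(v)/2\), and the least \(j\)-scale \(\sigma\) in \(H'\)
occurs on at least \(N/(2M)\) edges.

Let \(V_i\) be the set of vertices at distance at most \(i\), in \(H'\), from
an end of an edge of \(j\)-scale \(\sigma\). Let \(\vol(V_i)\) be the sum of
their degrees in \(H'\). We have
\[
  \vol(V_0)\geq N/M,\qquad \vol(V_r)\leq2N,\qquad K^r>2M.
\]
Hence \(\vol(V_{i+1})\leq K\vol(V_i)\) for some \(i<r\). The graph
\(H''=H'[V_{i+1}]\) has at least \(\vol(V_i)/2\) edges and weight at most
\(2\vol(V_{i+1})/\rho\). Thus \(\rho_\gamma(H'')\geq\rho/(4K)\).

For each vertex \(v\) of \(H''\), choose an edge of \(H'\) of \(j\)-scale
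\(\sigma\) with an end at distance at most \(r\) from \(v\). Let \(x_v\) be
its point and \(y_v\) its range, and put \(\varphi(v)=p_j(x_v)\). Then
\(p_j(y_v)<\varphi(v)+2^{\sigma+1}\).

Let \(ab\) be an edge of \(H''\). Each of the points \(a,x_a,x_b\) is at
distance at most \(2r+3=L_1\) in \(H\) from each of the ranges
\(b,y_a,y_b\). By hypothesis, \(p_j\) is smaller on each of these points than
on each of these ranges. In particular,
\[
  p_j(a)<\varphi(a)+2^{\sigma+1},\qquad
  \varphi(a)<p_j(b),\qquad
  |\varphi(a)-\varphi(b)|<2^{\sigma+1}.
\]
The interval \((p_j(a),p_j(b)]\) has length at least \(2^\sigma\). By the
first two inequalities, it contains a multiple \(\theta(ab)\) of \(2^\sigma\)
within distance \(3\cdot2^\sigma\) of \(\varphi(a)\). By the third,
\(\theta(ab)\) is within distance \(5\cdot2^\sigma\) of \(\varphi(b)\).

Partition \(E(H'')\) according to \(\theta\). Coordinate \(j\) is redundant
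on each class, and each vertex meets at most \(11\) classes. Now apply
\eqref{eq:partition}.
\end{proof}

\subsection{Finding an inversion}

\begin{lemma}\label{lem:inversion}
Let \(J\subseteq[d]\) have size \(m\geq1\), and let \(i\) be an integer with
\(0\leq i\leq r\). Suppose that \(H\) has width \(uK^i\) on a set of at least
two coordinates that contains \(J\). If
\[
  \rho_\beta(H)\geq DK^{i+c_m},
\]
then \(H\) has a \(J\)-inversion of length at most \(L_m\).
\end{lemma}

\begin{proof}
We use induction on \(m\). Suppose that no such inversion exists.

First let \(J=\{j\}\), and choose \(j'\neq j\) such that \(H\) has width
\(uK^i\) on \(\{j'\}\). The edges can be divided into at most \(K^i\) classes
of width \(u\) on \(\{j'\}\). One of these has \(\rho_\beta\geq DK^2\). Apply
Lemma~\ref{lem:threshold} to \(j'\), and then Lemma~\ref{lem:single} to
\(j\). We obtain a graph on which both coordinates are redundant and for
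which \(\rho_\gamma\geq DK/176>D\). This contradicts \eqref{eq:induction}.

Now let \(m\geq2\). Let \(g\) be the least integer with
\(2^{g-1}\geq2L_{m-1}\), and put \(C=2m(mg)^m+2\).

\medskip
\noindent\textbf{Claim.}
Let \(1\leq h\leq i\), and let \(F\subseteq H\) have width \(uK^h\) on \(J\).
If \(\rho_\beta(F)\geq DK^{h+c_m-1}\), then \(F\) has a subgraph \(F'\) of
width \(uK^{h-1}\) on \(J\) with \(\rho_\beta(F')\geq\rho_\beta(F)/(CK)\).

\smallskip
Write \(\rho=\rho_\beta(F)\), \(\wt=\wt_\beta\), and \(W=uK^{h-1}\). With
\(\sigma_j\) as in the definition of the width of \(F\), give each edge \(e\)
the \emph{label}
\[
  \Bigl(\bigl\lfloor(s_j(e)-\sigma_j)/W\bigr\rfloor\Bigr)_{j\in J}
  \in\{0,\ldots,K-1\}^J.
\]
The edges with any one label have width \(W\) on \(J\). If two labels \(x,y\)
satisfy \(x_j\geq y_j+g\), then for edges \(e,f\) with labels \(x,y\),
respectively,
\begin{equation}\label{eq:gap}
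  (j\text{-length of }e)>2L_{m-1}\cdot(j\text{-length of }f).
\end{equation}

Say that \(x\) and \(y\) \emph{cross} if \(x_j\geq y_j+g\) for some \(j\) and
\(y_{j'}\geq x_{j'}+g\) for some \(j'\). Two labels with the same sum of
entries cross whenever they differ by at least \(mg\) in some entry. There
are at most \(mK\) possible sums. Hence a set of labels in which no two cross
has size at most \(m(mg)^mK\).

A label is \emph{heavy} at a vertex \(v\) if it occurs on at least
\(\rho\wt(v)/(2K^m)\) edges at \(v\). At least half of the edges of \(F\)
have a label that is heavy at both ends, since the number of other edges is
at most \(\sum_v\rho\wt(v)/2=|E(F)|/2\). Call \(v\) \emph{mixed} if two
crossing labels are heavy at \(v\).

\smallskip
\noindent\emph{Case 1: the mixed vertices have total weight at most
\(\wt(F)/K^m\).}
Take the edges whose label is heavy at both ends, and partition them by
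label. A mixed vertex meets at most \(K^m\) classes. Every other vertex meets
at most \(m(mg)^mK\) classes. By \eqref{eq:partition}, some class has density
at least \(\rho/(CK)\), as required.

\smallskip
\noindent\emph{Case 2: the mixed vertices have total weight greater than
\(\wt(F)/K^m\).}
We show that this case is impossible. By the pigeonhole principle, there are
crossing labels \(x,y\) and a set \(Z\), contained in one part of \(F\), such
that
\[
  \wt(Z)\geq\wt(F)/(2K^{3m})
\]
and both labels are heavy at every vertex of \(Z\). Put
\[
  I_x=\{j\in J:x_j>y_j-g\},\qquad
  I_y=\{j\in J:y_j>x_j-g\}.
\]
These are nonempty proper subsets of \(J\), and their union is \(J\).

Let \(Z'\subseteq Z\) with \(|Z'|\geq|Z|/4\), and let \(F_x(Z')\) consist of
the edges with label \(x\) that meet \(Z'\). This graph has width \(W\) on
\(J\). It has at least \(\rho\wt(Z')/(2K^m)\) edges, so
\[
  \rho_\beta\bigl(F_x(Z')\bigr)
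  \geq\frac{\rho}{16K^{4m}}
  \geq DK^{h-1+c_{m-1}}.
\]
By induction on \(m\), it contains an \(I_x\)-inversion of length at most
\(L_{m-1}\).

We extend this inversion by one edge of \(F_x(Z')\), called its \emph{link},
which is traversed from a range to a point. If \(Z\subseteq A\), the link is
added at the end. If \(Z\subseteq B\), it is added at the beginning. In both
cases the resulting walk starts and ends in \(Z'\). Call a walk of this form
an \emph{\(x\)-move}, and define \emph{\(y\)-moves} in the same way. We have
shown that every subset of \(Z\) of size at least \(|Z|/4\) contains both
ends of an \(x\)-move, and likewise both ends of a \(y\)-move.

Put \(Z_0=Z\). For \(\ell=1,2,3\), let \(Z_\ell\) consist of the vertices of
\(Z_{\ell-1}\) that start a move ending in \(Z_{\ell-1}\). Here we use
\(x\)-moves for \(\ell=1,3\) and \(y\)-moves for \(\ell=2\). The set
\(Z_{\ell-1}\setminus Z_\ell\) does not contain both ends of a move of the
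relevant kind, so its size is less than \(|Z|/4\). Thus
\(Z_3\neq\varnothing\). Starting in \(Z_3\), we can make an \(x\)-move, a
\(y\)-move, and another \(x\)-move in succession.

Remove the last link if \(Z\subseteq A\), and the first link if
\(Z\subseteq B\). What remains is a walk of length at most \(L_m\) from a
point to a range. It consists of two \(I_x\)-inversions with label \(x\), one
\(I_y\)-inversion with label \(y\), one link with label \(x\), and one link
with label \(y\). Every coordinate decreases along each link. Consider the
change of \(p_j\) along the walk for \(j\in J\).
\begin{enumerate}[label=\textup{(\roman*)},topsep=3pt,itemsep=1pt]
\item If \(j\in I_x\cap I_y\), then \(p_j\) decreases along all five pieces.
\item If \(j\notin I_y\), then only the \(I_y\)-inversion can increase
\(p_j\). It has at most \(L_{m-1}\) edges, and \(x_j\geq y_j+g\). By
\eqref{eq:gap}, the decrease along the link with label \(x\) is larger.
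\item If \(j\notin I_x\), then only the two \(I_x\)-inversions can increase
\(p_j\). They have at most \(2L_{m-1}\) edges, and \(y_j\geq x_j+g\). By
\eqref{eq:gap}, the decrease along the link with label \(y\) is larger.
\end{enumerate}
Hence the walk is a \(J\)-inversion, contrary to our assumption. This proves
the claim.

\medskip
We may assume that \(C^r\leq K\). Starting from \(H\), apply the claim for
\(h=i,i-1,\ldots,1\). The graph of width \(uK^h\) has density at least
\[
  DK^{h+c_m}/C^{i-h}\geq DK^{h+c_m-1},
\]
so each application is valid. We end with a graph of width \(u\) on \(J\) and
with \(\rho_\beta\geq DK^{c_m-1}>4D\). Applying Lemma~\ref{lem:threshold} to
two coordinates of \(J\) contradicts \eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
Let \(i\geq0\) be least such that \(uK^i\geq M\). Then \(i\leq r\) and
\(K^i\leq4KM/w\). Every subgraph of \(G\) has width \(uK^i\) on \([d]\).

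Suppose that \(\rho_\beta(G)\geq DK^{i+c_d}\). The right-hand side is at
least \(t\), so deleting a vertex of degree less than \(t\) preserves this
inequality. Hence some subgraph \(H\) of minimum degree at least \(t\)
satisfies it. By Lemma~\ref{lem:inversion}, \(H\) has a \([d]\)-inversion
from a point \(a\) to a range \(b\). For every neighbor \(a^*\) of \(b\) and
every neighbor \(b^*\) of \(a\),
\[
  p_j(a^*)<p_j(b)<p_j(a)<p_j(b^*)
  \qquad(j\in[d]).
\]
By \eqref{eq:dominance}, \(G\) contains \(K_{t,t}\), a contradiction.
Therefore, for large \(M\),
\[
  \rho_\beta(G)<DK^{i+c_d}
  \leq2^{\kappa+1}K^{c_d+2}(M/w)^\kappa
  \leq M^\varepsilon(M/w)^\kappa.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:main-results}

\begin{theorem}\label{thm:small}
There is an absolute constant \(C\) such that, for \(t\geq2\) and
\(n\geq2t\),
\[
  t\leq h_3(n,t)\leq Ct
  \qquad\text{and}\qquad
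  h_4(n,t)\leq Ct\log n.
\]
\end{theorem}

\begin{proof}
The upper bounds follow from Lemmas~\ref{lem:graph} and~\ref{lem:lists},
together with Propositions~\ref{prop:three} and~\ref{prop:four}. The lower
bound is \cite[Remark~5.1]{Witkowski}: the height-two poset given by
\(K_{t,t}\) minus an edge is \(K_{t,t}\)-free, has dimension two, and has the
standard example of dimension \(t\) as a weakening.
\end{proof}

\begin{proposition}\label{prop:selection}
Let \(d\geq4\), \(t\geq2\), and \(\varepsilon>0\). If \(M\) is a sufficiently
large integer, every \(K_{t,t}\)-free \(d\)-dominance graph \(G\) with at
most \(2^M\) vertices satisfies
\[
  \sel(G)\leq M^{\lfloor d/2\rfloor-1+\varepsilon}.
\]
\end{proposition}

\begin{proof}
Put \(\kappa=\lfloor d/2\rfloor-1\geq1\), and fix an integer
\(q>2/\varepsilon\). For \(0\leq i\leq q\), define
\[
  w_i=M^{i/q},\qquad
  f_i=M^{1/q}(M/w_i)^\kappa,\qquad
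  k_i=\lceil4qf_i\rceil.
\]
Let \(\Delta_0=1\), and let \(\Delta_i=2^{2w_i}\) for \(1\leq i\leq q\). We
verify the hypothesis of Lemma~\ref{lem:degrees}.

Let \(G'\) be a nonempty induced subgraph with parts \(X,Y\), where
\(|X|\geq|Y|\). After interchanging the parts if necessary, \(X\) consists of
points. For \(0\leq i<q\), let \(Y_i\) be the set of vertices of \(Y\) with
degree at least \(\Delta_i\) in \(G'\), and let \(e_i\) be the number of
edges between \(X\) and \(Y_i\). Proposition~\ref{prop:edges} gives
\[
  e_i\leq f_i\bigl(|X|+2^{w_i}|Y_i|\bigr).
\]
In particular, \(e_0\leq3f_0|X|\). For \(i\geq1\), we have
\(|Y_i|\leq2^{-2w_i}e_i\), and \(f_i2^{-w_i}\leq1/2\) when \(M\) is large.
Hence \(e_i\leq2f_i|X|\).

It follows that, for each \(i\), at most \(3|X|/(4q)\) vertices of \(X\) have
more than \(k_i\) neighbors in \(Y_i\). Some vertex of \(X\) therefore has at
most \(k_i\) neighbors in \(Y_i\) for all \(i\) simultaneously. By
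Lemma~\ref{lem:degrees},
\[
  \sel(G)
  \leq4\sum_{i=0}^{q-1}(5qf_i)(3w_{i+1})
  =60qM^{\kappa+2/q}\sum_{i=0}^{q-1}w_i^{1-\kappa}
  \leq60q^2M^{\kappa+2/q}.
\]
This is at most \(M^{\kappa+\varepsilon}\) for large \(M\).
\end{proof}

\begin{theorem}\label{thm:main}
For fixed \(d\geq4\) and \(t\geq2\), as \(n\to\infty\),
\[
  h_d(n,t)=(\log n)^{\lfloor d/2\rfloor-1+o(1)}.
\]
The same is true if only posets of height two are allowed.
\end{theorem}

\begin{proof}
Let \(P\) be a \(K_{t,t}\)-free poset with at most \(n\) elements and
\(\dim P\leq d\), and put \(M=\lceil\log(2n)\rceil\). By
Lemma~\ref{lem:graph}, Proposition~\ref{prop:selection} applies to \(G_P\)
with \(t+1\) in place of \(t\). For every \(\varepsilon>0\) and all
sufficiently large \(n\), Lemma~\ref{lem:lists} gives
\[
  \dims P\leq d+M^{\lfloor d/2\rfloor-1+\varepsilon}.
\]
The matching lower bound is \eqref{eq:lower}. The posets attaining it have
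height two and are \(K_{2,2}\)-free, so they are \(K_{t,t}\)-free for every
\(t\geq2\).
\end{proof}

\end{document}
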